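\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Edgeworth Expansions of Every Order in the Free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain Edgeworth expansions of arbitrary order for sums of free random variables, which need not be identically distributed. The expansions hold on the whole real line and in total variation. They require only the moments that occur in them, and the remainder is bounded by a Lyapunov fraction. This solves a problem posed by Chistyakov and G\"otze. We also prove lower bounds. For identically distributed summands these give necessary and sufficient conditions for the rates, and the exact order of convergence in the free CLT for every distribution with finite variance.
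\end{abstract}

\section{Introduction}

By Voiculescu's free Central Limit Theorem (CLT) \cite{Vo85}, normalized sums of free random variables converge in distribution to the semicircle law. For identically distributed summands, the rate $n^{-1/2}$ in the Kolmogorov distance was found by Kargin \cite{Ka07} in the bounded case and by Chistyakov and G\"otze \cite{ChG08,ChG13} for unbounded summands. For summands with different distributions, the bound of \cite{ChG08} is the square root of the third Lyapunov fraction. Following further work in \cite{MS23,Ne24,Ne25}, Maejima and Sakuma \cite{MS26} recently removed the square root.

Less is known about asymptotic expansions, where the results below all concern identically distributed summands. Chistyakov and G\"otze \cite{ChG13} approximated the sums by free Meixner measures and obtained an expansion which is uniform on the real line, with remainder $O(n^{-3/2})$ under five moments. They left open whether more moments yield a remainder $O(n^{-3/2-\gamma})$ with some $\gamma>0$ \cite[Remark~2.8]{ChG13}. G\"otze and Reshetenko \cite{GR14} reached $O(n^{-2})$ under nine moments and indicated how to continue, but only on compact subintervals of $(-2,2)$. Their coefficients are singular at $\pm2$. As for densities, Wang \cite{Wa10} proved convergence under finite variance, and local expansions with total variation estimates were given for bounded summands in \cite{ChG13} and under four moments in \cite{ChG17}.

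In this paper we solve the problem of \cite{ChG13} for all orders, in total variation, and without assuming identical distributions. At the lowest order we obtain the Berry--Esseen inequality of \cite{MS26} with the Kolmogorov distance replaced by the total variation distance. We complement the expansions by lower bounds of the kind known classically from the work of Ibragimov \cite{Ib67} and Hall \cite{Ha82}.

As in \cite{MS26}, we truncate the summands at a small fixed level and add their $R$-transforms on a common disc. The resulting measure belongs to the class of perturbations of the semicircle law studied by Bercovici and Voiculescu \cite{BV95}. We describe it through the Joukowski parametrization of its support, a device familiar from one-cut random matrix models. The main new step is Theorem~\ref{th:trunc}, which bounds the cost of truncation in total variation. The linear term in its proof has the form of the infinitesimal free convolution of Belinschi and Shlyakhtenko \cite{BS12}. We control it by the convexity of the curves traced by the subordination functions.

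The results are stated in Section~2, and Section~3 collects auxiliary facts. Section~4 describes the approximating measures and Section~5 their expansion. In Section~6 we prove the truncation inequality. The upper bounds are derived in Section~7 and the lower bounds in Section~8.

\section{Results}

Let $X_1,\dots,X_n$ be free self-adjoint random variables with distributions $\lambda_1,\dots,\lambda_n$, normalized so that
\[
\E X_j=0,\qquad \sum_{j=1}^n\E X_j^2=1.
\]
The sum $Y_n:=X_1+\dots+X_n$ has distribution $\mu_n:=\lambda_1\boxplus\dots\boxplus\lambda_n$ and distribution function $F_n$. We speak of the \emph{identically distributed case} when every $X_j$ is distributed as $X/\sqrt n$, where $X$ has a fixed distribution $\mu$ with mean zero and variance one. We then write $\beta_q:=\E|X|^q$.

The semicircle measure $\mu_w$ has density $p_w(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and distribution function $w$. The Chebyshev polynomials $U_r(\cos\theta):=\sin((r+1)\theta)/\sin\theta$ yield the orthonormal system $U_r(x/2)$, $r\ge0$, in $L^2(\mu_w)$. We write $\Delta$ for the Kolmogorov distance and $\|\sigma\|_{TV}:=|\sigma|(\R)$. The letters $c$ and $c(k)$ stand for positive constants, absolute or depending on $k$ only, which may change between occurrences. Constants with a subscript keep their values.

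For real $q\ge2$ and integer $k\ge2$ put
\[
L_{qn}:=\sum_{j=1}^n\E|X_j|^q,\qquad
\Lambda_{kn}:=\sum_{j=1}^n\E|X_j|^k\min\{1,|X_j|\}.
\]
Then $\Lambda_{kn}\le L_{qn}$ for $k\le q\le k+1$. Let $\alpha_r(Y)$ be the $r$th free cumulant of $Y$, and let $\kappa_r:=\sum_j\alpha_r(X_j)$ whenever $L_{rn}<\infty$. Also $\kappa_1=0$ and $\kappa_2=1$. In the identically distributed case, $L_{qn}=\beta_qn^{-(q-2)/2}$ and $\kappa_r=\alpha_r(X)n^{-(r-2)/2}$.

The classical Edgeworth expansion multiplies the Gaussian density by polynomials whose coefficients depend on the cumulants. It needs a smoothness assumption such as Cram\'er's condition (see \cite{Pe75}). To define its free counterpart, assign to $\kappa_r$ the weight $r-2$ and consider the formal equation
\begin{equation}\label{formal}
\frac1\gamma+\gamma+\sum_{r\ge3}\kappa_r\gamma^{r-1}=a+b\Big(\zeta+\frac1\zeta\Big),
\qquad \gamma=\zeta(1+u(\zeta)).
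\end{equation}
We show in Section~5 that it has a unique solution
\[
a=\sum_{l\ge1}a_l,\qquad b=1+\sum_{l\ge1}b_l,\qquad u=\sum_{l\ge1}u_l(\zeta),
\]
in which $a_l,b_l,u_l$ are polynomials in $\kappa_3,\dots,\kappa_{l+2}$, homogeneous of weight $l$, and $u_l$ is a polynomial in $\zeta$ of degree at most $l$. Let $e_l$ and $f_l(\zeta)$ be the parts of weight $l$ of $\log b$ and of $b(1+u(\zeta))$. Replacing each power $\zeta^r$ in $f_l$ by $U_r(x/2)$ gives a polynomial $P_l(x)$. The first terms are
\begin{gather*}
a_1=\kappa_3,\quad a_2=0,\quad a_3=\kappa_5-3\kappa_3\kappa_4+2\kappa_3^3,\\
e_1=e_3=0,\quad e_2=\tfrac12(\kappa_4-\kappa_3^2),\\
P_1=-\kappa_3U_1(x/2),\qquad P_2=(2\kappa_3^2-\kappa_4)U_2(x/2),\\
P_3=-(\kappa_5-5\kappa_3\kappa_4+5\kappa_3^3)U_3(x/2)
-\big(\kappa_5-\tfrac72\kappa_3\kappa_4+\tfrac52\kappa_3^3\big)U_1(x/2).
\end{gather*}
Finally, set
\[
A_{kn}:=\sum_{l=1}^{k-2}a_l,\qquad B_{kn}:=\exp\sum_{l=1}^{k-2}e_l .
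\]

\begin{theorem}\label{th:main}
Let $k\ge2$ and $L_{kn}<\infty$. Then the distribution $\bar\mu_n$ of $(Y_n-A_{kn})/B_{kn}$ satisfies
\begin{equation}\label{main}
\Big\|\bar\mu_n-\Big(1+\sum_{l=1}^{k-2}P_l\Big)\mu_w\Big\|_{TV}\le c(k)\,\Lambda_{kn}.
\end{equation}
Moreover, on the set where $4-x^2\ge c_2(k)\Lambda_{kn}^{2/3}$ the measure $\bar\mu_n$ has a density $\bar p_n$, and there
\begin{equation}\label{local}
\Big|\bar p_n(x)-\Big(1+\sum_{l=1}^{k-2}P_l(x)\Big)p_w(x)\Big|\le\frac{c(k)\Lambda_{kn}}{4-x^2}.
\end{equation}
\end{theorem}

The case $k=2$ is a Berry--Esseen inequality in total variation.

\begin{corollary}\label{co:BE}
For $2\le q\le3$ we have $\|\mu_n-\mu_w\|_{TV}\le c\Lambda_{2n}\le cL_{qn}$.
\end{corollary}

For the Kolmogorov distance this was proved in \cite{MS26}. The next statement answers the question raised in \cite{ChG13}.

\begin{corollary}\label{co:iid}
In the identically distributed case, let $\beta_q<\infty$ for some real $q\ge2$, and let $k:=\lfloor q\rfloor$. Then
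\[
F_n(A_{kn}+B_{kn}x)=w(x)+p_w(x)\sum_{l=1}^{k-2}\frac{Q_l(x)}{n^{l/2}}+R_n(x),\qquad x\in\R,
\]
where $Q_l$ is a polynomial of degree at most $l+1$ that depends only on $\alpha_3(X),\dots,\alpha_{l+2}(X)$. The supremum and the total variation of $R_n$ are at most $c(k)\beta_qn^{-(q-2)/2}$ for every $n$, and they are $o(n^{-(q-2)/2})$ as $n\to\infty$.
\end{corollary}

\begin{remark}
The expansion in \cite[Corollary~2.7]{ChG13} uses a shift but no dilation. An expansion of that form cannot be continued. Indeed, suppose that $\beta_5<\infty$ and $\alpha_4(X)>\alpha_3(X)^2$. Then $B_{5n}-1$ is positive and of order $1/n$. By Corollary~\ref{co:iid} with $q=5$, the measure $\mu_n$ has mass at least of order $n^{-3/2}$ outside every interval of length $4$.

On compact subintervals of $(-2,2)$, both the shift and the dilation can be removed by Taylor's formula. This gives an expansion as in \cite{GR14}, where the remainder $O(n^{-2})$ now needs six moments instead of nine.
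\end{remark}

We turn to the optimality of these bounds. Let $\nu_{kn}$ be the compactly supported probability measure whose free cumulants are $0,1,\kappa_3,\dots,\kappa_k,0,0,\dots$, if it exists. Thus $\nu_{2n}=\mu_w$. Such measures exist when $\kappa_3,\dots,\kappa_k$ are small \cite{BV95}; see also \cite{ChG11}. For us they replace the free Meixner measures of \cite{ChG13}. With $m:=\lfloor k/2\rfloor$, define
\begin{gather*}
T_{kn}:=\sum_{j=1}^n\E X_j^{2m}\min\{1,X_j^2\},\qquad
\rho_{kn}:=\sum_{j=1}^n\E X_j^2\;\E X_j^{2m},\\
\kappa^*_{2m+1}:=\sum_{j=1}^n\alpha_{2m+1}\big(X_j\one_{\{|X_j|\le1\}}\big),\qquad
D_{kn}:=T_{kn}+|\kappa^*_{2m+1}-\kappa^\circ_{2m+1}|.
\end{gather*}
Here $\kappa^\circ_{2m+1}:=0$ if $k=2m$, and $\kappa^\circ_{2m+1}:=\kappa_k$ if $k=2m+1$.

\begin{theorem}\label{th:two}
For every $k\ge2$ there is $c_1(k)>0$ with the following property. If $\Lambda_{kn}\le c_1(k)$, then $\nu_{kn}$ exists, $D_{kn}\le c(k)\Lambda_{kn}$, and
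\begin{equation}\label{two}
\frac{D_{kn}}{c(k)}-\rho_{kn}\le\Delta(\mu_n,\nu_{kn})\le\|\mu_n-\nu_{kn}\|_{TV}\le c(k)D_{kn}.
\end{equation}
\end{theorem}

The term $\rho_{kn}$ cannot be omitted, because $\mu_n=\nu_{kn}$ for semicircular summands. The quantity $D_{2n}$ is comparable to
\[
\sum_j\E X_j^2\min\{1,X_j^2\}+\Big|\sum_j\E X_j^3\one_{\{|X_j|\le1\}}\Big|,
\]
which also governs the classical CLT \cite{Ha82}. The upper bound has a nonuniform version.

\begin{corollary}\label{co:weight}
If $\Lambda_{kn}\le c_1(k)$ and $k\le q\le k+1$, then
\[
\int_\R(1+|x|^q)\,|\mu_n-\nu_{kn}|(dx)\le c(k)L_{qn}.
\]
\end{corollary}

Now consider the identically distributed case with $\beta_k<\infty$. If all moments of $X$ exist and $\alpha_r(X)=0$ for every $r>k$, then $\mu_n=\nu_{kn}$. Otherwise there is a largest integer $k'\ge k$ such that $\beta_{k'}<\infty$ and $\alpha_r(X)=0$ for $k<r\le k'$.

\begin{corollary}\label{co:exact}
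In the latter case, as $n\to\infty$,
\[
\Delta(\mu_n,\nu_{kn})\asymp\|\mu_n-\nu_{kn}\|_{TV}\asymp D_{k'n},
\]
with constants depending on $\mu$ and $k$.
\end{corollary}

For $k=2$ this is the exact order of convergence in the free CLT for every $\mu\ne\mu_w$. Our last result is a free analogue of Ibragimov's theorem \cite{Ib67}.

\begin{corollary}\label{co:iff}
In the identically distributed case, let $\beta_k<\infty$ and $k<q<k+1$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\mu(\{|x|>t\})=O(t^{-q})$ as $t\to\infty$;
\item[(ii)] the left-hand side of \eqref{main} is $O(n^{-(q-2)/2})$;
\item[(iii)] the Kolmogorov distance between the two measures in \eqref{main} is $O(n^{-(q-2)/2})$.
\end{enumerate}
The same holds with $o$ in place of $O$.
\end{corollary}

\section{Auxiliary results}

The Cauchy transform of a finite signed measure $\sigma$ is $G_\sigma(z):=\int(z-x)^{-1}\sigma(dx)$. For $z$ in the upper half-plane $\C^+$ we have $|G_\sigma(z)|\le\|\sigma\|_{TV}/\im z$. For probability measures, integration by parts gives
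\begin{equation}\label{GK}
|G_\sigma(z)-G_{\sigma'}(z)|\le\pi\Delta(\sigma,\sigma')/\im z .
\end{equation}

We use the following facts on free cumulants from \cite{NS06}. If $\E|Y|^r<\infty$, then
\begin{equation}\label{moeb}
\alpha_r(Y)=\sum_{\pi\in NC(r)}M(\pi)\prod_{V\in\pi}\E Y^{|V|}.
\end{equation}
There are at most $4^r$ noncrossing partitions $\pi$. The M\"obius coefficients satisfy $|M(\pi)|\le4^r$, and $M(\pi)=1$ for the partition with one block. Hence
\begin{equation}\label{cum}
|\alpha_r(Y)|\le16^r\,\E|Y|^r .
\end{equation}
If $Y$ is bounded, its $R$-transform $R(g):=\sum_{r\ge1}\alpha_r(Y)g^{r-1}$ determines its distribution, and $1/g+R(g)$ is the inverse of the Cauchy transform near infinity. The $R$-transform is additive under $\boxplus$.

Let $\lambda_1,\dots,\lambda_n$ be arbitrary probability measures with free convolution $\mu_n$. By the subordination theorem \cite{Bi98,BB07} and induction on $n$, for every $z\in\C^+$ the system
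\begin{equation}\label{sub}
G_{\lambda_j}(Z_j)=g\quad(1\le j\le n),\qquad \sum_{j=1}^nZ_j-\frac{n-1}g=z
\end{equation}
has a solution with $Z_1,\dots,Z_n\in\C^+$ and $g=G_{\mu_n}(z)$. We need uniqueness at each single point $z$.

\begin{lemma}\label{l:uniq}
For $z\in\C^+$, every solution of \eqref{sub} with $Z_1,\dots,Z_n\in\C^+$ has $g=G_{\mu_n}(z)$.
\end{lemma}

\begin{proof}
The functions $H_j(Z):=1/G_{\lambda_j}(Z)-Z$ have nonnegative imaginary part on $\C^+$, and \eqref{sub} implies $Z_i=z+\sum_{j\ne i}H_j(Z_j)$. Given two solutions $(Z_j)$ and $(Z_j')$, put
\[
\eta:=\max_j|Z_j-Z_j'|(\im Z_j\im Z_j')^{-1/2}.
\]
The Schwarz--Pick lemma and the Cauchy--Schwarz inequality give
\begin{align*}
|Z_i-Z_i'|&\le\eta\sum_{j\ne i}\big(\im H_j(Z_j)\im H_j(Z_j')\big)^{1/2}\\
&\le\eta\big((\im Z_i-\im z)(\im Z_i'-\im z)\big)^{1/2}.
\end{align*}
For an index $i$ attaining the maximum, this forces $\eta=0$.
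\end{proof}

Only Corollary~\ref{co:weight} uses the next two inequalities. The first is \cite[Proposition~4.13]{BV93}. The second is Voiculescu's inequality; see \cite{Vo86,JPX07}.

\begin{proposition}\label{p:known}
For probability measures we have
\[
\Delta(\lambda_1\boxplus\dots\boxplus\lambda_n,\lambda_1'\boxplus\dots\boxplus\lambda_n')\le\sum_j\Delta(\lambda_j,\lambda_j').
\]
For bounded, centered, free self-adjoint variables $V_j$ we have
\[
\Big\|\sum_jV_j\Big\|\le\max_j\|V_j\|+2\Big(\sum_j\E V_j^2\Big)^{1/2}.
\]
\end{proposition}

\section{Properties of the approximating measures}

For $s>0$ let $\A_s$ be the Banach algebra of complex power series $f=\sum_r\phi_r\zeta^r$ with finite norm $\|f\|_{(s)}:=\sum_r|\phi_r|s^r$. For $f\in\A_2$ put $\hat f(x):=\sum_r\phi_rU_r(x/2)$. On $[-2,2]$ the polynomial $U_r(x/2)$ is bounded by $r+1$ and its derivative by $(r+1)^3$. On this interval, therefore,
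\begin{equation}\label{hat}
|\hat f|\le\|f\|_{(2)},\qquad|\hat f'|\le c\|f\|_{(2)}.
\end{equation}

For real $a$, $b>0$, and $f$ with real coefficients, let $\nu[a,b,f]$ be the image of the measure $\hat f\mu_w$ under $x\mapsto a+bx$. The function $\hat fp_w$ is absolutely continuous on $\R$, vanishes outside $[-2,2]$, and its derivative has $L^1$-norm at most $c\|f\|_{(2)}$. Differentiating the density $b^{-1}(\hat fp_w)((x-a)/b)$ in $a$ and $b$, we find
\begin{equation}\label{lip}
\|\nu[a,b,f]-\nu[a',b',f']\|_{TV}\le c\big(|a-a'|+|b-b'|+\|f-f'\|_{(2)}\big)
\end{equation}
for any two triples in the set $|a|\le1$, $\frac12\le b\le2$, $\|f\|_{(2)}\le2$.

For $h\in\A_4$ write $K_h(g):=1/g+g+h(g)$.

\begin{lemma}\label{l:unif}
There are an absolute constant $\varepsilon_0\in(0,1)$ and a holomorphic map $h\mapsto(a,b,u)\in\C^2\times\A_2$, defined in a neighborhood of the ball $\|h\|_{(4)}\le\varepsilon_0$ and sending $0$ to $(0,1,0)$, with the following properties. On this ball the map is Lipschitz, $|a|+|b-1|+\|u\|_{(2)}\le10^{-2}$, and $\gamma(\zeta):=\zeta(1+u(\zeta))$ satisfies
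\begin{equation}\label{unif}
K_h(\gamma(\zeta))=a+b(\zeta+1/\zeta),\qquad0<|\zeta|<2 .
\end{equation}
If $h$ has real coefficients, then $\nu_h:=\nu[a,b,b(1+u)]$ is a probability measure supported in $[-3,3]$. Its $R$-transform is $g+h(g)$, and
\begin{equation}\label{Gnu}
G_{\nu_h}\big(a+b(\zeta+1/\zeta)\big)=\gamma(\zeta),\qquad0<|\zeta|<1 .
\end{equation}
For two such series $h_1,h_2$ we have $\|\nu_{h_1}-\nu_{h_2}\|_{TV}\le c\|h_1-h_2\|_{(4)}$.
\end{lemma}

\begin{proof}
After multiplication by $\zeta$, equation \eqref{unif} becomes
\begin{equation}\label{fix}
a\zeta+(b-1)(1+\zeta^2)+(1-\zeta^2)u=W,\quad W:=\frac{u^2}{1+u}+\zeta h(\zeta(1+u)).
\end{equation}
The left-hand side is a bounded linear function of $(a,b-1,u)$ with values in $\A_2$. Its inverse is
\begin{equation}\label{inv}
\begin{gathered}
a=\frac{W(1)-W(-1)}2,\qquad b-1=\frac{W(1)+W(-1)}4,\\
u=\frac{W-a\zeta-(b-1)(1+\zeta^2)}{1-\zeta^2}.
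\end{gathered}
\end{equation}
The inverse is bounded, since $\|(\zeta^r-(\pm1)^r)/(\zeta\mp1)\|_{(2)}\le2^r$. For $\|u\|_{(2)}<\frac12$ we have $\|\zeta(1+u)\|_{(2)}<3$, so $W$ is a holomorphic $\A_2$-valued function of $(u,h)$. For $h=0$ it is $O(\|u\|_{(2)}^2)$. The holomorphic implicit function theorem in Banach spaces now provides the map, and we take $\varepsilon_0$ small enough for the stated bounds. By local uniqueness, real $h$ gives real $a$, $b$, $u$.

Let $h$ be real and $f:=b(1+u)$. Setting $\zeta=0$ in \eqref{fix} gives $f(0)=1$, so $\nu_h$ has mass one. It is positive by \eqref{hat}, because $\|f-1\|_{(2)}<1$. The generating function $\sum_r\zeta^rU_r(x/2)=(1-x\zeta+\zeta^2)^{-1}$ and orthonormality yield
\[
\int\frac{U_r(x/2)\,\mu_w(dx)}{\zeta+1/\zeta-x}=\zeta^{r+1},\qquad0<|\zeta|<1,
\]
and \eqref{Gnu} follows. By \eqref{unif} and \eqref{Gnu},
\begin{equation}\label{KG}
K_h(G_{\nu_h}(z))=z,\qquad z\notin[a-2b,a+2b],
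\end{equation}
which identifies the $R$-transform. The last assertion follows from \eqref{lip}.
\end{proof}

\section{The formal expansion and its remainder}

Equation \eqref{formal} is \eqref{fix} with $h(g)=\sum_{r\ge3}\kappa_rg^{r-1}$. The part of $W$ of weight $l$ is
\[
W_l=\Big[\frac{u^2}{1+u}+\sum_{r\ge3}\kappa_r\zeta^r(1+u)^{r-1}\Big]_{\text{weight }l}.
\]
It involves only $u_1,\dots,u_{l-1}$ and $\kappa_3,\dots,\kappa_{l+2}$. If $\deg u_i\le i$ for $i<l$, then $\deg W_l\le l+2$. Formula \eqref{inv}, applied to $W_l$, then determines $a_l$, $b_l$ and $u_l$, and $\deg u_l\le l$. This proves the claims made after \eqref{formal}. The terms listed in Section~2 come from
\begin{gather*}
W_1=\kappa_3\zeta^3,\qquad W_2=u_1^2+2\kappa_3\zeta^3u_1+\kappa_4\zeta^4,\\
W_3=2u_1u_2-u_1^3+\kappa_3\zeta^3(2u_2+u_1^2)+3\kappa_4\zeta^4u_1+\kappa_5\zeta^5 .
\end{gather*}
Since $b(1+u(0))=1$, we have $f_l(0)=0$ for $l\ge1$. Put $f^{[k]}:=1+\sum_{l=1}^{k-2}f_l$, and let
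\[
\omega_{kn}:=\nu[A_{kn},B_{kn},f^{[k]}].
\]
The left-hand side of \eqref{main} equals $\|\mu_n-\omega_{kn}\|_{TV}$.

\begin{lemma}\label{l:taylor}
Let $\kappa_3,\kappa_4,\dots$ be real numbers with $|\kappa_r|\le\tau^{r-2}$, where $0<\tau\le\varepsilon_0/3200$. Then $h(g):=\sum_{r\ge3}\kappa_rg^{r-1}$ satisfies $\|h\|_{(4)}\le32\tau$. For every $k\ge2$, the parameters $a,b,u$ of $\nu_h$ satisfy
\[
|a-A_{kn}|+|b-B_{kn}|+\|b(1+u)-f^{[k]}\|_{(2)}\le(c\tau)^{k-1},
\]
and $\|\nu_h-\omega_{kn}\|_{TV}\le(c\tau)^{k-1}$.
\end{lemma}

\begin{proof}
Put $h_t(g):=\sum_r\kappa_rt^{r-2}g^{r-1}$. For complex $t$ with $|t|\le t_0:=\varepsilon_0/(32\tau)$,
\[
\|h_t\|_{(4)}\le4\sum_{l\ge1}(4\tau|t|)^l\le32\tau|t|\le\varepsilon_0 .
\]
By Lemma~\ref{l:unif}, the quantities $a$, $\log b$ and $b(1+u)$ attached to $h_t$ are holomorphic in this disc and bounded by $2$. Comparing powers of $t$ in \eqref{fix} shows that their Taylor coefficients of order $l\ge1$ are $a_l$, $e_l$ and $f_l$. By Cauchy's inequalities these are at most $2t_0^{-l}$. Since $t_0\ge100$, we can sum over $l\ge k-1$ at $t=1$ and then apply \eqref{lip}.
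\end{proof}

\begin{remark}
If $|X_j|\le M$ for all $j$, then $|\kappa_r|\le(16^3M)^{r-2}$ by \eqref{cum}. When $M$ is below an absolute constant, $\mu_n=\nu_h$ and the left-hand side of \eqref{main} is at most $(cM)^{k-1}$ for all $k$. So for small bounded summands the free Edgeworth series converges.
\end{remark}

\section{Passage to measures with bounded supports}

From now on $\delta:=10^{-4}$. No moments of the $\lambda_j$ are assumed in this section.

\begin{theorem}\label{th:trunc}
Let $\tilde\lambda_1,\dots,\tilde\lambda_n$ be probability measures on $[-\delta,\delta]$. Suppose that $\tilde\mu:=\tilde\lambda_1\boxplus\dots\boxplus\tilde\lambda_n$ has $R$-transform $g+\tilde h(g)$ with $\|\tilde h\|_{(4)}\le\varepsilon_0$. Then for all probability measures $\lambda_1,\dots,\lambda_n$,
\[
\|\lambda_1\boxplus\dots\boxplus\lambda_n-\tilde\mu\|_{TV}\le c\sum_{j=1}^n\|\lambda_j-\tilde\lambda_j\|_{TV}.
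\]
\end{theorem}

Write $\mu_n$ for the free convolution of the $\lambda_j$, and put
\[
d_j:=\|\lambda_j-\tilde\lambda_j\|_{TV},\qquad d:=\sum_jd_j,\qquad\Gamma_j:=G_{\lambda_j}-G_{\tilde\lambda_j}.
\]
We may assume $d>0$. All constants in this section are absolute.

\subsection{The inverse Cauchy transforms}
By \eqref{cum}, the $R$-transform $\tilde R_j$ of $\tilde\lambda_j$ satisfies
\[
\|\tilde R_j\|_{(4)}\le\frac14\sum_{r\ge1}(64\delta)^r<10^{-2}.
\]
Put $\tilde K_j(g):=1/g+\tilde R_j(g)$ and $\tilde K:=K_{\tilde h}$, so that $\tilde K(g)=\sum_j\tilde K_j(g)-(n-1)/g$. For $0<|g|\le2$ we have $|\tilde K_j(g)|>\delta$. By analytic continuation, $G_{\tilde\lambda_j}(\tilde K_j(g))=g$ for these $g$.

On the annulus $\frac13\le|g|\le2$, the first two derivatives of $\tilde K_j$ and $\tilde K$ are bounded by $c$. Since $\tilde R_j$ has real coefficients, $|\im\tilde R_j(g)|\le10^{-2}|\im g|$ there. Hence, in this annulus,
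\begin{equation}\label{ImK}
\im\tilde K_j(g)\ge|\im g|/5\qquad\text{if }\im g<0 .
\end{equation}

We have $\tilde\mu=\nu_{\tilde h}$. Let $a,b,u,\gamma$ be given by Lemma~\ref{l:unif} for $\tilde h$. For $\frac12\le|\zeta|<1$ with $\im\zeta<0$, write
\begin{equation}\label{par}
\begin{gathered}
y:=|\im\zeta|,\qquad z:=a+b(\zeta+1/\zeta)\in\C^+,\\
g_0:=\gamma(\zeta)=G_{\tilde\mu}(z).
\end{gathered}
\end{equation}
On the closed unit disc $|\gamma'-1|\le10^{-2}$. So $|g_0-\zeta|\le10^{-2}$ and $\im g_0\le-0.99y$. The disc $|g-g_0|\le y/10$ thus lies in the annulus above, and on it $\im\tilde K_j\ge y/6$. Differentiating \eqref{unif} and using $|\zeta^2-1|\ge y$, we get
\begin{equation}\label{Kprime}
|\tilde K'(g_0)|=\frac{b\,|1-\zeta^{-2}|}{|\gamma'(\zeta)|}\ge\frac y2 .
\end{equation}

\subsection{The functional equation for $G_{\mu_n}$}

\begin{lemma}\label{l:lin}
There is an absolute constant $c_2$ such that, in the notation \eqref{par}, the condition $y^3\ge c_2d$ implies
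\begin{gather}
|G_{\mu_n}(z)-g_0|\le cd/y^2,\label{lin0}\\
\tilde K'(g_0)\big(G_{\mu_n}(z)-g_0\big)=\sum_j\tilde K_j'(g_0)\,\Gamma_j(\tilde K_j(g_0))+O(d^2/y^4).\label{lin1}
\end{gather}
\end{lemma}

\begin{proof}
Put $\varphi_j:=\Gamma_j\circ\tilde K_j$. Then $|\varphi_j|\le6d_j/y$ for $|g-g_0|\le y/10$. By Cauchy's inequality, $|\varphi_j'|\le cd_j/y^2$ for $|g-g_0|\le y/20$.

Let $|g-g_0|\le y/40$. If $c_2$ is large, $\xi\mapsto g-\varphi_j(\xi)$ is a contraction of the disc $|\xi-g_0|\le y/20$. Its fixed point $\xi_j(g)$ is analytic in $g$, and
\[
|\xi_j(g)-g|\le6d_j/y,\qquad\xi_j(g)-g=-\varphi_j(g)+O(d_j^2/y^3).
\]
The point $\tilde K_j(\xi_j(g))$ lies in $\C^+$, and
\begin{equation}\label{xi}
G_{\lambda_j}\big(\tilde K_j(\xi_j(g))\big)=\xi_j(g)+\varphi_j(\xi_j(g))=g .
\end{equation}
The function $\psi(g):=\sum_j\big(\tilde K_j(\xi_j(g))-\tilde K_j(g)\big)$ therefore satisfies
\begin{equation}\label{psi}
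|\psi(g)|\le c_1d/y,\qquad\psi(g)=-\sum_j\tilde K_j'(g)\varphi_j(g)+O(d^2/y^3),
\end{equation}
with $c_1$ independent of $c_2$. Also $|\psi'|\le cd/y^2$ for $|g-g_0|\le y/80$.

Consider the equation
\begin{equation}\label{feq}
\tilde K(g)+\psi(g)=z .
\end{equation}
Since $z=\tilde K(g_0)$, it reads $\tilde K'(g_0)(g-g_0)+O(|g-g_0|^2)+\psi(g)=0$. Put $r_0:=4c_1d/y^2$. For large $c_2$ we have $r_0\le y/80$, and on the circle $|g-g_0|=r_0$ the quadratic term is smaller than $c_1d/y$. By \eqref{Kprime}, the linear term has modulus at least $2c_1d/y$ on this circle. By Rouch\'e's theorem, \eqref{feq} has a root $g$ with $|g-g_0|<r_0$.

By \eqref{xi} and \eqref{feq}, this root and the points $Z_j:=\tilde K_j(\xi_j(g))$ solve \eqref{sub}. Lemma~\ref{l:uniq} gives $g=G_{\mu_n}(z)$, which proves \eqref{lin0}. Finally,
\[
\tilde K'(g_0)(g-g_0)=-\psi(g_0)+O(r_0^2+r_0d/y^2),
\]
and \eqref{lin1} follows from \eqref{psi}.
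\end{proof}

\subsection{Convexity of the subordination curves}
For real $\theta$ put
\[
x(\theta):=a+2b\cos\theta=\tilde K(\gamma(e^{-i\theta})),\qquad
\tilde Z_j(\theta):=\tilde K_j(\gamma(e^{-i\theta})).
\]
By \eqref{ImK}, $\tilde Z_j(\theta)\in\C^+$ for $0<\theta<\pi$. Estimating the linear term of \eqref{lin1} by its modulus would cost a factor $\log(1/d)$ after integration. The next lemma avoids this loss.

\begin{lemma}\label{l:convex}
For each $j$,
\[
\int_0^\pi\big|\im\big(\tilde Z_j'(\theta)\,\Gamma_j(\tilde Z_j(\theta))\big)\big|\,d\theta\le2\pi d_j .
\]
\end{lemma}

\begin{proof}
We have
\[
\tilde K_j(\gamma(\zeta))-\frac1\zeta=-\frac1\zeta\,\frac{u}{1+u}+\tilde R_j(\gamma(\zeta)),
\]
where $u/(1+u)$ and $\tilde R_j\circ\gamma$ have norm at most $1/99$ in $\A_2$. Hence the first two derivatives of $\tilde Z_j(\theta)-e^{i\theta}$ are smaller than $\frac12$ in modulus.

Fix a real $\phi$. The derivative of the periodic function $\re(e^{-i\phi}\tilde Z_j(\theta))$ can vanish only on the two arcs where $|\sin(\theta-\phi)|<\frac12$. On each of them the second derivative has constant sign. So the function has at most two critical points per period, and by Rolle's theorem it takes each value at most twice per period. In other words, a straight line contains $\tilde Z_j(\theta)$ for at most two values of $\theta$ modulo $2\pi$.

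For real $t$, the smooth function $\arg(\tilde Z_j(\theta)-t)$ maps $(0,\pi)$ into $(0,\pi)$, and we have just shown that it takes each value at most twice. Its total variation is thus at most $2\pi$:
\[
\int_0^\pi\Big|\im\frac{\tilde Z_j'(\theta)}{\tilde Z_j(\theta)-t}\Big|\,d\theta\le2\pi .
\]
It remains to integrate in $t$ with respect to $|\lambda_j-\tilde\lambda_j|$.
\end{proof}

\subsection{Stieltjes--Perron inversion and the proof of Theorem~\ref{th:trunc}}
We may assume $2c_2d<1$, since otherwise the assertion is trivial. Define $\theta_0\in(0,\pi/2)$ by $\sin^3\theta_0=2c_2d$, and let
\[
I:=\{x(\theta):\theta_0\le\theta\le\pi-\theta_0\}.
\]
Lemma~\ref{l:lin} applies to all $z\in\C^+$ close to $I$. So $G_{\mu_n}$ is bounded there, and $\mu_n$ is absolutely continuous on $I$, with density $p_n(x)=-\pi^{-1}\im G_{\mu_n}(x+i0)$ almost everywhere. Let $\tilde p$ be the density of $\tilde\mu$.

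Let $z$ tend vertically to $x(\theta)\in I$, so that $\zeta\to e^{-i\theta}$. From \eqref{lin0} we get
\begin{equation}\label{point}
|p_n(x(\theta))-\tilde p(x(\theta))|\le cd/\sin^2\theta .
\end{equation}
In the limit, $\tilde K_j'(g_0)/\tilde K'(g_0)=\tilde Z_j'(\theta)/x'(\theta)$, and $x'(\theta)=-2b\sin\theta$ is real. Hence \eqref{lin1} and \eqref{Kprime} give, for almost every $\theta\in[\theta_0,\pi-\theta_0]$,
\[
\pi\,|p_n(x(\theta))-\tilde p(x(\theta))|\,|x'(\theta)|
\le\sum_j\big|\im\big(\tilde Z_j'(\theta)\Gamma_j(\tilde Z_j(\theta))\big)\big|+\frac{cd^2}{\sin^4\theta}.
\]
Integrating and using Lemma~\ref{l:convex}, we obtain
\[
|\mu_n-\tilde\mu|(I)\le2d+cd^2\theta_0^{-3}\le cd .
\]
The form of $\nu_{\tilde h}$ shows that $\tilde\mu(\R\setminus I)\le c\theta_0^3\le cd$. Both measures have mass one, so
\[
\mu_n(\R\setminus I)\le\tilde\mu(\R\setminus I)+|\mu_n-\tilde\mu|(I)\le cd .
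\]
These three bounds prove the theorem. \qed

\section{Edgeworth expansion in the free CLT (upper bounds)}

Fix $k\ge2$ and $m=\lfloor k/2\rfloor$, and drop the indices from $\Lambda_{kn},T_{kn},D_{kn},\rho_{kn}$. In Subsections 7.1, 7.2, 8.1 and 8.2 the constants in $O(\cdot)$ depend on $k$ only. Unless stated otherwise, we assume $\Lambda\le c_1(k)$, where $c_1(k)\le1$ is sufficiently small.

\subsection{Estimates of the cumulants}
Apply Lyapunov's inequality to the probability measure $\sum_jx^2\lambda_j(dx)$ and the function $|x|\one_{\{|x|\le1\}}$. This gives
\[
L_{rn}\le\Lambda^{(r-2)/(k-1)}+\Lambda\le2\Lambda^{(r-2)/(k-1)},\qquad3\le r\le k .
\]
By \eqref{cum}, $|\kappa_r|\le\tau^{r-2}$ for these $r$, with $\tau:=2\cdot16^3\Lambda^{1/(k-1)}$. Put $h_k(g):=\sum_{r=3}^k\kappa_rg^{r-1}$. By Lemmas~\ref{l:unif} and~\ref{l:taylor}, $\|h_k\|_{(4)}\le\varepsilon_0/100$, the measure $\nu_{kn}=\nu_{h_k}$ exists, and
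\begin{equation}\label{nuomega}
\|\nu_{kn}-\omega_{kn}\|_{TV}=O(\Lambda).
\end{equation}

Let $\tilde X_j:=X_j\one_{\{|X_j|\le\delta\}}$, with distribution $\tilde\lambda_j$, and let $\tilde\kappa_r:=\sum_j\alpha_r(\tilde X_j)$. We use the notation of Section~6 for these measures. The definition of $T$ implies
\begin{equation}\label{mom}
\begin{aligned}
&\sum_j\E|X_j|^r\one_{\{|X_j|>\delta\}}=O(T)&&(0\le r\le2m),\\
&\sum_j\E|\tilde X_j|^r\le\delta^{r-2m-2}\,T&&(r\ge2m+2).
\end{aligned}
\end{equation}
In particular $d=O(T)$. The absolute moments of $X_j$ of order at most $k$ do not exceed $2$, and all moments of the variables truncated at $\delta$ or at $1$ are bounded by $1$. The polynomials \eqref{moeb} are Lipschitz on bounded sets. Together with \eqref{cum} and \eqref{mom}, this yields
\begin{equation}\label{cumdiff}
\begin{gathered}
\tilde\kappa_r-\kappa_r=O(T)\quad(r\le2m),\qquad\tilde\kappa_{2m+1}-\kappa^*_{2m+1}=O(T),\\
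\sum_{r\ge2m+2}4^{r-1}|\tilde\kappa_r|=O(T).
\end{gathered}
\end{equation}
Since
\begin{equation}\label{hdiff}
\begin{split}
(\tilde h-h_k)(g)={}&\sum_{r=1}^{2m}(\tilde\kappa_r-\kappa_r)g^{r-1}
+(\tilde\kappa_{2m+1}-\kappa^\circ_{2m+1})g^{2m}\\
&+\sum_{r\ge2m+2}\tilde\kappa_rg^{r-1},
\end{split}
\end{equation}
we conclude that
\begin{equation}\label{hD}
\|\tilde h-h_k\|_{(4)}=O(D).
\end{equation}

Next, $T\le\Lambda$. For even $k$, \eqref{cum} gives $\kappa^*_{k+1}=O(\Lambda)$. For odd $k$, the Lipschitz property gives
\[
\kappa_k^*-\kappa_k=O\Big(\sum_j\E|X_j|^k\one_{\{|X_j|>1\}}\Big)=O(\Lambda).
\]
Thus $D=O(\Lambda)$ in both cases. In particular $\|\tilde h\|_{(4)}\le\varepsilon_0$ if $c_1(k)$ is small enough.

\subsection{The upper bound in \eqref{two} and the proof of Theorem~\ref{th:main}}
By Theorem~\ref{th:trunc}, Lemma~\ref{l:unif} and \eqref{hD},
\[
\|\mu_n-\nu_{kn}\|_{TV}\le\|\mu_n-\tilde\mu\|_{TV}+\|\nu_{\tilde h}-\nu_{h_k}\|_{TV}=O(d)+O(D)=O(D).
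\]
This is the upper bound in \eqref{two}. Combined with $D=O(\Lambda)$ and \eqref{nuomega}, it proves \eqref{main} for $\Lambda\le c_1(k)$.

Suppose that $\Lambda>c_1(k)$. Lyapunov's inequality gives $L_{rn}\le L_{kn}^{(r-2)/(k-2)}$ for $3\le r\le k$, and $L_{kn}\le1+\Lambda$. By \eqref{cum}, every monomial of weight at most $k-2$ in the $\kappa_r$ is $O(1+\Lambda)$. So the left-hand side of \eqref{main} is $O(1+\Lambda)=O(\Lambda)$.

It remains to prove \eqref{local}. If $c_2(k)$ is large, the set in question is empty unless $\Lambda\le c_1(k)$. Write $\tilde\mu=\nu[a,b,f]$ with $f=b(1+u)$. By \eqref{hD} and Lemmas~\ref{l:unif} and~\ref{l:taylor}, the triple $(a,b,f)$ is within $O(\Lambda)$ of $(A_{kn},B_{kn},f^{[k]})$.

Let $4-x^2\ge c_2(k)\Lambda^{2/3}$, and define $x'$ by $A_{kn}+B_{kn}x=a+bx'$. Then $x'-x=O(\Lambda)$. For large $c_2(k)$ we can therefore write $x'=2\cos\theta$, where $\sin^2\theta$ is comparable to $4-x^2$ and $\sin^3\theta\ge2c_2d$. By \eqref{point},
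\[
\bar p_n(x)=B_{kn}b^{-1}\hat f(x')p_w(x')+O\big(\Lambda/(4-x^2)\big).
\]
Now \eqref{local} follows from \eqref{hat} and $p_w(x')-p_w(x)=O(\Lambda/\sqrt{4-x^2})$. \qed

\subsection{Proofs of the corollaries}
Corollary~\ref{co:BE} is the case $k=2$ of \eqref{main}.

\begin{proof}[Proof of Corollary~$\ref{co:iid}$]
By homogeneity, $n^{l/2}P_l$ does not depend on $n$. Since $f_l(0)=0$, it is a linear combination of $U_r(x/2)$ with $1\le r\le l$. The substitution $x=2\cos\theta$ shows that
\[
\int_{-\infty}^xU_r(t/2)\,\mu_w(dt)=\Big(\frac{U_{r+1}(x/2)}{r+2}-\frac{U_{r-1}(x/2)}r\Big)p_w(x),\qquad r\ge1 .
\]
This defines $Q_l$ by $Q_l(x)p_w(x)=n^{l/2}\int_{-\infty}^xP_l\,d\mu_w$. Furthermore,
\[
n^{(q-2)/2}\Lambda_{kn}=\E|X|^q\min\Big\{\Big(\frac{|X|}{\sqrt n}\Big)^{k+1-q},\Big(\frac{\sqrt n}{|X|}\Big)^{q-k}\Big\}.
\]
This is at most $\beta_q$ and tends to zero by dominated convergence. Now apply \eqref{main}.
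\end{proof}

\begin{proof}[Proof of Corollary~$\ref{co:weight}$]
The contribution of $[-6,6]$ is at most $c(k)\Lambda\le c(k)L_{qn}$, and $\nu_{kn}$ has no mass elsewhere. For $t\ge6$ put $X_j':=X_j\one_{\{|X_j|\le t/4\}}$. Then $|\sum_j\E X_j'|\le4/t$. By the second part of Proposition~\ref{p:known}, $\|\sum_jX_j'\|\le t/2+2+4/t<t$. By the first part,
\[
\mu_n(\{|x|>t\})\le2\sum_j\lambda_j(\{|x|>t/4\}).
\]
Integration in $t$ gives $\int_{|x|>6}|x|^q\mu_n(dx)\le c(k)L_{qn}$.
\end{proof}

\section{Lower bounds for the remainder}

We keep the notation and assumptions of Section~7.

\subsection{The nonlinear part of the cumulants}
Put $N_r(Y):=\alpha_r(Y)-\E Y^r$, $\sigma_j^2:=\E X_j^2$ and $\rho_j:=\sigma_j^2\,\E X_j^{2m}$, so that $\rho=\sum_j\rho_j$.

\begin{lemma}\label{l:nonlin}
We have $N_r(X_j)-N_r(\tilde X_j)=O(\rho_j)$ for $r\le2m$, and $|N_r(\tilde X_j)|\le16^r\delta^{r-2m-2}\rho_j$ for $r\ge2m+2$.
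\end{lemma}

\begin{proof}
By \eqref{moeb}, $N_r$ is a sum over partitions with at least two blocks. We use the bound $|\E\tilde X_j|\le\sigma_j^2/\delta$, which holds because $X_j$ is centered. We also use the log-convexity of absolute moments, in the form
\begin{equation}\label{logc}
\E|Y|^s\,\E|Y|^{s'}\le\E Y^2\,\E|Y|^{s+s'-2},\qquad s,s'\ge2 .
\end{equation}

Let $r\le2m$. Replace the moments of $X_j$ in each product by those of $\tilde X_j$, one at a time. Each resulting term contains a factor $\E X_j^l-\E\tilde X_j^l$ and a moment of $X_j$ or $\tilde X_j$ of some order $l'\le2m-l$. Its other factors are at most $2$ in modulus. For $l\le s\le2m$, the first factor is $O(\E|X_j|^s)$. If $l'\le2$, the second factor is $O(\sigma_j^2)$, and we take $s=2m$. If $l'\ge3$, we take $s=2m+2-l'$ and apply \eqref{logc}. In both cases the term is $O(\rho_j)$.

Let $r\ge2m+2$, and let $l$ be the size of a smallest block, so that $r-l\ge2$. By H\"older's inequality, the product of moments is at most $|\E\tilde X_j^l|\,\E|\tilde X_j|^{r-l}$ in modulus. This does not exceed $\delta^{r-2m-2}\rho_j$: for $l=1$ use the bound on $\E\tilde X_j$, and for $l\ge2$ use \eqref{logc}.
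\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:two}}
Take $\zeta=-i/2$ in \eqref{par}. Then $\im z\ge1$ and $|g_0+i/2|\le10^{-2}$. Lemma~\ref{l:lin} applies, because $d=O(\Lambda)$ is small.

Let $g_1:=G_{\nu_{kn}}(z)$. Then $|g_1-g_0|\le\|\nu_{kn}-\tilde\mu\|_{TV}=O(D)$. By \eqref{KG}, $K_{h_k}(g_1)=z=\tilde K(g_0)$. Taylor's formula and \eqref{hD} give
\[
\tilde K'(g_0)(g_1-g_0)=(\tilde h-h_k)(g_0)+O(D^2).
\]
Subtracting \eqref{lin1} and using \eqref{GK}, we find
\begin{equation}\label{low1}
(\tilde h-h_k)(g_0)-\sum_j\tilde K_j'(g_0)\Gamma_j(\tilde K_j(g_0))=O\big(\Delta(\mu_n,\nu_{kn})+D^2\big).
\end{equation}

By \eqref{cum} and $|\E\tilde X_j|\le\sigma_j^2/\delta$, we have $\|\tilde R_j\|_{(4)}=O(\sigma_j^2)$. Near $1/g_0$, both $\Gamma_j$ and $\Gamma_j'$ are $O(d_j)$, and $\sigma_j^2d_j=O(\rho_j)$ by Markov's inequality. Therefore
\begin{align*}
-\tilde K_j'(g_0)\Gamma_j(\tilde K_j(g_0))&=g_0^{-2}\,\Gamma_j(1/g_0)+O(\rho_j)\\
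&=\E\frac{X_j\one_{\{|X_j|>\delta\}}}{1-g_0X_j}+O(\rho_j).
\end{align*}
By Lemma~\ref{l:nonlin}, in the two sums of \eqref{hdiff} at $g=g_0$ we may replace cumulants by the corresponding moments, with total error $O(\rho)$. Summing the geometric series, we see that the left-hand side of \eqref{low1} equals $g_0^{2m}V+O(\rho)$, where
\begin{gather*}
V:=\tilde\kappa_{2m+1}-\kappa^\circ_{2m+1}+\Theta,\\
\Theta:=\sum_j\E\,\frac{X_j^{2m+1}\one_{\{|X_j|>\delta\}}+g_0X_j^{2m+2}\one_{\{|X_j|\le\delta\}}}{1-g_0X_j}.
\end{gather*}

For real $x$, the modulus $|1-g_0x|$ is comparable to $1+|x|$. Hence $\Theta=O(T)$. Since the cumulants are real,
\[
|\im V|=|\im\Theta|=|\im g_0|\sum_j\E\frac{X_j^{2m+2}}{|1-g_0X_j|^2}\ge\frac Tc .
\]
So $T=O(|V|)$, and then also $\tilde\kappa_{2m+1}-\kappa^\circ_{2m+1}=V-\Theta=O(|V|)$. With \eqref{cumdiff} and \eqref{low1} this gives
\[
D=O(|V|)=O\big(\Delta(\mu_n,\nu_{kn})+\rho+D^2\big).
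\]
Since $D=O(\Lambda)$, the term $D^2$ can be absorbed into the left-hand side if $c_1(k)$ is small enough. This proves the lower bound in \eqref{two}. \qed

\subsection{The identically distributed case}
Here constants may depend on $\mu$. We have $\Lambda_{kn}=o(n^{-(k-2)/2})$, so Theorem~\ref{th:two} applies for large $n$. Moreover,
\begin{equation}\label{iidrho}
\rho_{kn}=\beta_{2m}n^{-m},\qquad n^mT_{kn}=\E X^{2m}\min\{n,X^2\}.
\end{equation}

\begin{proof}[Proof of Corollary~$\ref{co:exact}$]
Since $\nu_{kn}=\nu_{k'n}$, we may assume $k=k'$. Only the lower bound for $\Delta$ needs proof. If $\beta_{2m+2}=\infty$, then $\rho_{kn}=o(T_{kn})$ by \eqref{iidrho}, and \eqref{two} suffices.

Otherwise $\beta_{k+1}<\infty$, and $\alpha_{k+1}(X)\ne0$ by the maximality of $k'$. In this case $D_{kn}=O(L_{k+1,n})=O(n^{-(k-1)/2})$, while Theorem~\ref{th:two} with $k+1$ in place of $k$ gives
\[
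\|\mu_n-\nu_{k+1,n}\|_{TV}=o(n^{-(k-1)/2}).
\]
The measures $\nu_{k+1,n}$ and $\nu_{kn}$ are supported in $[-3,3]$, and their moments of order $k+1$ differ by $\alpha_{k+1}(X)n^{-(k-1)/2}$. By integration by parts, their Kolmogorov distance is at least a constant multiple of $n^{-(k-1)/2}$. The same then holds for $\Delta(\mu_n,\nu_{kn})$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{co:iff}$]
Under (i), integration by parts gives
\[
\E|X|^k\one_{\{|X|>t\}}=O(t^{k-q}),\qquad\E|X|^{k+1}\one_{\{|X|\le t\}}=O(t^{k+1-q}).
\]
Hence $\Lambda_{kn}=O(n^{-(q-2)/2})$, and (ii) follows from \eqref{main}. Clearly (ii) implies (iii).

Assume (iii). Lemma~\ref{l:taylor} with $\tau=O(n^{-1/2})$ gives $\|\nu_{kn}-\omega_{kn}\|_{TV}=O(n^{-(k-1)/2})$. Also $\rho_{kn}=O(n^{-(k-1)/2})$ by \eqref{iidrho}. Both are $o(n^{-(q-2)/2})$. By \eqref{two},
\[
n\,\mu(\{|x|>\sqrt n\})\le T_{kn}\le D_{kn}=O(n^{-(q-2)/2}),
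\]
which implies (i). The same argument works with $o$ in place of $O$.
\end{proof}

\end{document}
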